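\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rd{\mathrm d}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\sd{\mathsf d}
\def\dimH{\operatorname{dim}_H}

\title[Anosov systems without measures of maximal dimension]{On measures of maximal dimension and $r$-neutralized entropy: non-existence for Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study whether a uniformly hyperbolic system must carry an ergodic measure that maximizes the Hausdorff dimension or the $r$-neutralized entropy. On surfaces it must, by theorems of Barreira--Wolf and Dong--Qiao. We show that both theorems fail in higher dimension, even for Anosov systems. For every finite $k$ and every $r_0>0$ we construct a $C^k$ Anosov diffeomorphism of a torus with no ergodic measure of maximal dimension and no measure maximizing the $r$-neutralized entropy for any $r\geq r_0$. Equilibrium states of H\"older potentials stay a definite distance below these suprema. The main step is a perturbation that isolates the Lyapunov exponents of a proper invariant subset of an Anosov system.
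\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and results}

A uniformly hyperbolic system has many invariant measures, and the significant ones are usually selected by a variational principle. For entropy the picture is complete: a mixing locally maximal hyperbolic set has exactly one measure of maximal entropy, and exactly one equilibrium state for each H\"older potential \cite{Bo75}.

Much less is known when entropy is replaced by dimension. On a surface, Young's formula \cite{Y82} expresses the dimension of an ergodic measure through its entropy and its Lyapunov exponents. Barreira and Wolf \cite{BW03} used it to prove that every mixing locally maximal hyperbolic set of a $C^{1+\alpha}$ surface diffeomorphism has an ergodic measure of maximal dimension. Dong and Qiao \cite{DQ} introduced the $r$-neutralized entropy, which interpolates between entropy and dimension, and proved that it attains its supremum in the same setting. They left open the case of Anosov diffeomorphisms in higher dimension \cite[\S 1.2]{DQ}.

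We show that in this case the answer is negative for both quantities, in every class of finite smoothness.

\subsection{Extremal measures}

We begin with the definitions. Let $f$ be a diffeomorphism of a closed Riemannian manifold, and let $\mathcal M(f,\Lambda)$ be the set of invariant Borel probability measures on a compact invariant set $\Lambda$. The {\bf Hausdorff dimension} of $\mu\in\mathcal M(f,\Lambda)$ is
\[
\dimH\mu=\inf\{\dimH Z:\mu(Z)=1\}.
\]
For $r>0$, its {\bf $r$-neutralized entropy} is
\[
h^r_\mu(f)=\int\varlimsup_{n\to\infty}-\frac1n\log\mu\big(B(x,n,e^{-nr})\big)\,\rd\mu(x),
\]
where $B(x,n,\epsilon)=\{y:d(f^ix,f^iy)<\epsilon \text{ for } 0\leq i<n\}$. As in \cite{DQ}, a maximizer of $\dimH\mu$ on $\mathcal M(f,\Lambda)$ is called an {\bf MMHD}, and a maximizer of $h^r_\mu(f)$ is called an {\bf MM$r$NE}. For an ergodic hyperbolic measure one has $h^r_\mu(f)=h_\mu(f)+r\dimH\mu$ by \cite[Theorem 1.2]{DQ}. We therefore treat both problems together by setting, for ergodic $\mu$,
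\[
J_r(\mu)=\dimH\mu+\frac1r\,h_\mu(f),\qquad 0<r\leq\infty.
\]

\begin{remark}
The existence of an MMHD is a meaningful question only for ergodic measures. If $\dimH\mu_n$ tends to the supremum, then $\sum_n2^{-n}\mu_n$ attains it.
\end{remark}

The theorem of Barreira and Wolf was extended to average conformal hyperbolic sets by Chen, Luo and Zhao \cite{CLZ}. Rams \cite{Rams} showed that the maximizer need not be unique. Urba\'nski and Wolf \cite{UW08} found horseshoes without an ergodic MMHD, but these have a parabolic point and are not uniformly hyperbolic. Das and Simmons \cite{DS17} constructed repellers whose dimension exceeds the supremum of the dimensions of their invariant measures. That is a different phenomenon, since in their examples the supremum is attained by a Bernoulli measure.

\subsection{Non-existence in higher dimension}

Our main result is the following.

\begin{theorem}\label{main}
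Let $k\geq2$ be an integer and $r_0>0$. For every sufficiently large $d$ there is a $C^k$ Anosov diffeomorphism $F$ of $\T^d$ such that:
\begin{itemize}
\item[(1)] $F$ has no ergodic measure of maximal Hausdorff dimension;
\item[(2)] for every $r\geq r_0$, no invariant measure of $F$ maximizes the $r$-neutralized entropy;
\item[(3)] there is a closed, nowhere dense, invariant set $\Xi$ such that
\[
J_r(\mu)\leq\sup\{J_r(\mu'):\mu'\text{ ergodic}\}-\frac1{10}
\]
for every $r\in[r_0,\infty]$ and every ergodic $\mu$ with $\mu(\Xi)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Equilibrium states of H\"older potentials for $F$ are ergodic and fully supported. By (3), they do not even approximate the supremum. On surfaces they always do, see \cite{BW03} and \cite[\S 3.2]{DQ}.
\end{remark}

The starting point is a much simpler example in which the hyperbolic set is a Cantor set.

\begin{theorem}\label{horseshoe}
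Every closed $3$-manifold has a $C^\infty$ diffeomorphism with a locally maximal hyperbolic set, conjugate to the full shift on two symbols, that carries no ergodic MMHD and no MM$r$NE for any $r>0$.
\end{theorem}

\begin{remark}
The dimension $d$ in Theorem \ref{main} depends on $k$ and $r_0$. We do not know whether a $C^\infty$ Anosov diffeomorphism, or an Anosov diffeomorphism of $\T^3$, always has an ergodic MMHD. For comparison, measures of maximal entropy exist for all $C^\infty$ diffeomorphisms \cite{Ne89}, and may fail to exist in every finite smoothness class \cite{Mi73,Bu14}.
\end{remark}

\subsection{Isolated Lyapunov exponents}

It is easy to embed the horseshoe of Theorem \ref{horseshoe} in an Anosov system. The difficulty is to make its measures compete with all the others. If orbits are allowed to leave the horseshoe with a small frequency $\epsilon$, the entropy gains about $\epsilon\log(1/\epsilon)$, while integrals of H\"older functions change only by $O(\epsilon)$. To defeat this gain, arbitrarily rare excursions of every kind should cause a definite loss. The next theorem provides such a loss. We write $\lambda_1(\mu)\geq\lambda_2(\mu)\geq\cdots$ for the Lyapunov exponents, counted with multiplicity.

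\begin{theorem}\label{isolated}
For every $k\geq2$ there are a $C^k$ Anosov diffeomorphism of a torus, a nonempty closed nowhere dense invariant set $\widehat K$, an open set $U\supset\widehat K$, an index $i$ and $\chi>0$ such that every ergodic measure $\mu$ satisfies
\begin{align*}
\lambda_i(\mu)&=-\chi &&\text{if }\mu(\widehat K)=1,\\
\lambda_i(\mu)&\leq-2\chi &&\text{if }\mu(\widehat K)=0\text{ and }\mu(U)\geq1/2.
\end{align*}
\end{theorem}

This follows from the more precise Theorem \ref{isolation}. It is an old idea that exchanging a weak and a strong direction lowers a Lyapunov exponent \cite{Ki82,BV17}. Tangencies that are compatible with a uniform gap between exponents appear in \cite{CLR06,Ve}, and Bochi \cite{Bochi} constructed a continuous linear cocycle with an isolated exponent. Here the exchange must be exact along \emph{every} orbit homoclinic to $\widehat K$, and the cocycle must be the derivative of the map that generates these orbits. We meet both requirements by solving a fixed point problem.

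\subsection{Outline of the paper}
In \S\ref{sec:horseshoe} we recall some facts on dimension and prove Theorem \ref{horseshoe}. In \S\ref{sec:isolation} we embed this horseshoe in an Anosov system and prove Theorem \ref{isolated}. In \S\ref{sec:main} we add fibers that force measures of large dimension to concentrate near the horseshoe, and we prove Theorem \ref{main}.

\section{A smooth horseshoe without extremal measures}\label{sec:horseshoe}

\subsection{Dimension of measures and some facts}

We use the following two theorems.

\begin{theorem}[\cite{LY85,BPS99}]\label{LY}
Let $\mu$ be an ergodic measure of a $C^2$ diffeomorphism $f$ of a closed manifold, and suppose that its exponents $\lambda_1,\dots,\lambda_d$ are nonzero. Then the pointwise dimension of $\mu$ exists and equals $\dimH\mu$ almost everywhere. Moreover, there are $\delta_1,\dots,\delta_d\in[0,1]$ with
\[
\dimH\mu=\sum_i\delta_i,\qquad h_\mu(f)=\sum_{\lambda_i>0}\delta_i\lambda_i=\sum_{\lambda_i<0}\delta_i|\lambda_i|.
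\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and \S 3.1]{DQ}}]\label{DQ}
Let $\Lambda$ be a hyperbolic set of a $C^2$ diffeomorphism $f$, and let $\mu=\int\mu_x\,\rd\mu(x)$ be the ergodic decomposition of $\mu\in\mathcal M(f,\Lambda)$. Then $h^r_\mu(f)=r\int J_r(\mu_x)\,\rd\mu(x)$ for $0<r<\infty$.
\end{theorem}

So if $J_r$ has no maximum on the ergodic measures, there is no MM$r$NE when $r<\infty$, and no ergodic MMHD when $r=\infty$.

We also use three standard facts \cite{Fa97,Ma95}. If the lower pointwise dimension of a measure is at least $\kappa$ almost everywhere, then sets of positive measure have Hausdorff dimension at least $\kappa$. If the upper pointwise dimension is at most $\kappa$ almost everywhere, then the measure is carried by a set of packing dimension at most $\kappa$. Finally,
\begin{equation}\label{product}
\dimH(Z\times Z')\leq\dimH Z+\dim_PZ'.
\end{equation}

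\subsection{Proof of Theorem \ref{horseshoe}}

Fix $0<\nu<\lambda\leq1/4$ and $u_0,u_1,\xi_0,\xi_1\in[-\frac12,\frac12]$ with $|u_0-u_1|>2\nu$ and $|\xi_0-\xi_1|>2\nu$. Let $\phi\in C^\infty(\R)$ vanish outside $[-1,1]$ and satisfy $|\phi|\leq1/4$. For $i=0,1$ define
\begin{equation}\label{branches}
g_i(u,\xi,y)=\big(\nu^{-1}(u-u_i),\ \nu\xi+\xi_i,\ \lambda y+\phi(\xi)\big)
\end{equation}
on the box $[u_i-\nu,u_i+\nu]\times[-1,1]^2$. These are orientation-preserving embeddings of disjoint boxes with disjoint images. Placed in a chart, they extend to a diffeomorphism of any closed $3$-manifold.

The maximal invariant set $\Lambda$ of the two boxes lies in their interior. It is hyperbolic, with exponents $-\log\nu$, $\log\lambda$ and $\log\nu$. It is conjugate to the shift $\sigma$ on $\{0,1\}^\Z$ through
\[
u(\omega)=\sum_{j\geq0}\nu^ju_{\omega_j},\quad \xi(\omega)=\sum_{j\geq1}\nu^{j-1}\xi_{\omega_{-j}},\quad y(\omega)=\sum_{j\geq1}\lambda^{j-1}\phi\big(\xi(\sigma^{-j}\omega)\big),
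\]
and we identify the two systems. Put $\kappa=|\log\nu|^{-1}+|\log\lambda|^{-1}$.

\begin{proposition}\label{bad}
There are functions $\phi$ as above, arbitrarily small in $C^1$, such that:
\begin{itemize}
\item[(a)] $\dimH\mu<\kappa\log2$ for every ergodic measure $\mu$ on $\Lambda$;
\item[(b)] there are ergodic measures $\mu_n$ with $h_{\mu_n}(\sigma)\to\log2$ and $\dimH\mu_n\to\kappa\log2$, each of which is a finite average of measures that are mixing for a power of $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
The weak coordinate $y$ will record almost nothing about a random sequence, and almost everything about the sequences in certain subshifts of nearly full entropy.

{\bf Step 1: the form of $\phi$.} For $n\geq2$ consider the blocks
\[
1^n\,0\,w_1\,0\,w_2\,0\cdots w_n\,0,\qquad w_i\in\{0,1\}^{n-1},
\]
of length $\ell_n=n^2+n+1$. Let $X_n$ be the subshift of all concatenations of these blocks. Let $\mathbb P_n$ be the law of a concatenation of independent, uniformly chosen blocks, one of which starts at coordinate $0$. The average $\mu_n$ of the $\ell_n$ shifts of $\mathbb P_n$ is ergodic, and its entropy $h_n=n(n-1)\ell_n^{-1}\log2$ tends to $\log 2$.

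For $m_n\geq2\ell_n$, let $U_n$ be the set of $\omega$ such that the word $\omega_{-m_n}\cdots\omega_{-1}$ occurs in $X_n$. Such a word contains $1^n$ and does not contain $1^{n+1}$. Hence
\begin{equation}\label{Un}
X_n\subset U_n,\qquad X_j\cap U_n=\varnothing\quad\text{for }j<n,
\end{equation}
and $\mathbf m(U_n)\to0$ as $m_n\to\infty$, where $\mathbf m$ is the uniform Bernoulli measure. Let $\varphi_n(\omega)=\omega_{-1}1_{U_n}(\omega)$, and let $\mathcal Q_n$ be the partition by the value of $\varphi_n$. Choose $m_n$ so large that $\sum_n\mathbf m(U_n)<\infty$ and
\begin{equation}\label{H0}
H_0:=\sum_nH_{\mathbf m}(\mathcal Q_n)<\Big(1-\frac{\log\lambda}{\log\nu}\Big)\log2.
\end{equation}
Then $\mathcal Q=\bigvee_n\mathcal Q_n$ is countable modulo $\mathbf m$, and its entropy is at most $H_0$.

Since $\varphi_n$ depends on finitely many negative coordinates, $\varphi_n=\phi_n\circ\xi$ for some $\phi_n\in C_c^\infty(-1,1)$. For a small $\epsilon>0$ we take
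\[
\phi=\sum_n\epsilon_n\phi_n,\qquad 0<\epsilon_n\leq2^{-n}\epsilon\,\|\phi_n\|_{C^n}^{-1}.
\]
This function is smooth, and $y=\sum_n\epsilon_ny_n$ with $y_n=\sum_{j\geq1}\lambda^{j-1}\varphi_n\circ\sigma^{-j}$.

{\bf Step 2: proof of (a).} If $\mu\neq\mathbf m$, Theorem \ref{LY} gives $\dimH\mu\leq\kappa h_\mu(\sigma)<\kappa\log2$. Now consider $\mathbf m$. On an atom of $\bigvee_{j=1}^n\sigma^j\mathcal Q$ the function $y$ varies by less than $\lambda^n$. By the Shannon--McMillan--Breiman theorem, the law of $y$ has upper pointwise dimension at most $H_0/|\log\lambda|$ almost everywhere. The coordinates $u$ and $\xi$ lie in self-similar sets of dimension $\log2/|\log\nu|$. By \eqref{product} and \eqref{H0},
\[
\dimH\mathbf m\leq\frac{2\log2}{|\log\nu|}+\frac{H_0}{|\log\lambda|}<\kappa\log2.
\]

{\bf Step 3: proof of (b).} We choose the $\epsilon_n$ successively, using the energy argument of Kaufman \cite{Ka68}. By \eqref{Un}, on $X_n$ we have
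\[
y=\sum_{j<n}\epsilon_jy_j+\epsilon_ny_n,\qquad y_n(\omega)=\sum_{j\geq1}\lambda^{j-1}\omega_{-j-1}.
\]
Put $s_n=h_n/|\log\lambda|<1$. Under $\mathbb P_n$, the law of $y_n$ gives mass $O(\delta^{s_n})$ to every interval of length $\delta$, so it has finite $s$-energy for all $s<s_n$. For $0<s<1$ and all real $c,c'$ we have $\int_0^1|c+\epsilon_nc'|^{-s}\,\rd\epsilon_n\leq C_s|c'|^{-s}$. By Fubini's theorem, for almost every $\epsilon_n$ the law of $y$ under $\mathbb P_n$ has finite $s$-energy for all $s<s_n$. We fix such an $\epsilon_n$. This law then has lower pointwise dimension at least $s_n$ almost everywhere, whatever the later choices are.

Under $\mathbb P_n$ the coordinate $u$ is independent of $y$, and its law has pointwise dimension $h_n/|\log\nu|$. So the law of $(u,y)$ has lower pointwise dimension at least $\kappa h_n$. As $\mathbb P_n\ll\mu_n$, we get $\dimH\mu_n\geq\kappa h_n$. Together with (a), this proves (b).
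\end{proof}

For every $r\in(0,\infty]$ and every ergodic $\mu$ on $\Lambda$, the proposition gives
\begin{equation}\label{notattained}
J_r(\mu)<(\kappa+r^{-1})\log2=\lim_{n\to\infty}J_r(\mu_n).
\end{equation}
This proves Theorem \ref{horseshoe}.

\section{Isolating Lyapunov exponents in an Anosov system}\label{sec:isolation}

Throughout this section we fix integers $k\geq8$ and $m\geq2k+4$, and we put $\alpha=k+\frac12$. We will use the following consequence of Mather's spectral criterion \cite{Ma68}: if $Df$ preserves a continuous subbundle, and is uniformly hyperbolic on it and on the quotient bundle, then $f$ is Anosov.

\subsection{The unperturbed system}\label{unperturbed}

Let $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Choose linear coordinates $(u,t)$ in which $A_0$ is diagonal and $t$ is contracted, and let $e=\partial_t$. On $\Z^2$ the product $ut$ is a multiple of an integral quadratic form with no nontrivial zero. After scaling the coordinates, $|ut|\geq10^4$ on $\Z^2\setminus\{0\}$. In particular, the square $[-2,2]^2$ embeds in $\T^2$.

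Let $A=\operatorname{diag}(a^{-1},a)$ be an even power of $A_0$, and let $\chi=-\log a$. Each lattice point $(a^{-1}u_i,-t_i)$ with $|u_i|,|t_i|\leq\frac12$ gives a branch
\[
(u,t)\mapsto\big(a^{-1}(u-u_i),\ at+t_i\big)
\]
of $A$ in the square. Distinct branches satisfy $|u_i-u_j|\geq10^4a$ and $|t_i-t_j|\geq10^4a$. A power of $A_0$ maps the rectangle containing these lattice points to a square of area $a^{-1}$, so their number is asymptotic to a constant times $a^{-1}$. We write this number as $a^{-\varsigma}$, and take the power so large that
\begin{equation}\label{thick}
\varsigma\geq0.9,\qquad\log2\leq0.01\chi.
\end{equation}
The branches define a horseshoe $K_1$ of $A$. Its measure of maximal entropy has entropy $\varsigma\chi$ and pointwise dimension $2\varsigma$. The projection of $K_1$ to the $t$-axis is a self-similar Cantor set $\mathcal C$.

In the same way we choose two branches of $A^3$, and we call the coordinates of that torus $(u,\xi)$. We apply Proposition \ref{bad} to these branches with $\nu=a^3$, $\lambda=a^2$ and $|\phi'|\leq a^2$. Let $\tilde\phi\in C^\infty(\T^2)$ agree with $\phi(\xi)$ on $[-1,1]^2$. Then
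\[
g(x,x')=\big(A^3x,\ A^2x'+\tilde\phi(x)e\big)
\]
is an Anosov diffeomorphism of $\T^4$ with exponents $\pm2\chi$ and $\pm3\chi$. On the set where the unstable coordinate of $x'$ vanishes, it contains the horseshoe $\Lambda$ of \eqref{branches}. We put
\[
N=\T^{12},\qquad G=A\times A\times A\times A\times g,\qquad K=K_1^4\times\Lambda.
\]

The precise form of Theorem \ref{isolated} is as follows.

\begin{theorem}\label{isolation}
Let $M=N\times\T^m$ and $\widehat K=K\times\T^m$. There are a hyperbolic automorphism $B$ of $\T^m$, a $C^{k+1}$ Anosov diffeomorphism $f$ of $M$ that equals $G\times B$ near $\widehat K$, and an open set $U\supset\widehat K$ with the following property. If $\mu$ is ergodic, $\mu(\widehat K)=0$ and $\mu(U)\geq1/2$, then
\begin{itemize}
\item[(i)] no exponent of $\mu$ lies in $(-0.99\chi,\chi)$;
\item[(ii)] at most three exponents of $\mu$, counted with multiplicity, lie in $(-2\chi,0)$.
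\end{itemize}
\end{theorem}

The only negative exponent of $B$ will be less than $-2\chi$. So for measures on $\widehat K$ the four largest negative exponents equal $-\chi$, and Theorem \ref{isolated} follows with $i=\dim E^u+4$.

We now fix the notation for the proof.

{\bf Coordinates near $K$.} We write points of the product chart of $N$ as $(u,s)$, with unstable part $u\in\R^6$ and stable part $s=(t,s')\in\R^4\times\R^2$. Let $Q=[-1,1]^6$. There are finitely many disjoint boxes $Q_i\subset\operatorname{int}Q$ such that
\[
G(u,s)=(T_iu,S_is)\quad\text{on }Q_i\times Q.
\]
Here $T_i$ maps $Q_i$ affinely onto $Q$, and $S_i$ is a diffeomorphism of $\R^6$ with
\[
S_iQ\subset Q,\qquad\operatorname{Lip}S_i\leq a,\qquad\operatorname{Lip}S_i^{-1}\leq L:=a^{-4}.
\]
The maximal invariant set of $\bigcup_iQ_i\times Q$ is $K=K^u\times K^s$. Its stable factor has the form $K^s=\mathcal C^4\times K'$, lies in $[-\frac23,\frac23]^6$, and satisfies $K^s=\bigcup_iS_iK^s$.

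{\bf A clock.} Let $T$ equal $T_i$ on $Q_i$. Choose a smooth function $\vartheta_0:\R^6\to[0,1]$, supported in $\bigcup_i\operatorname{int}Q_i$, that equals $1$ on $\bigcup_{i,j}T_i^{-1}Q_j$. Define
\[
\tau(u)=10-\sum_{n=0}^{19}\vartheta_0(T^nu),
\]
where undefined terms are zero. This function is smooth, and it equals $-10$ on $K^u$. If one term of the sum is nonzero, all earlier terms equal $1$. Hence
\begin{equation}\label{clock}
\tau(T_i^{-1}u)=\max\{\tau(u)-1,-10\}\quad\text{whenever }\tau(u)<10.
\end{equation}

{\bf Rescaling.} The perturbation depends on a small number $\rho=a^{j_0}$, which is chosen last. We multiply the flat metric of $N$ by $\rho^{-1}$ and keep the metric of $\T^m$. From now on, derivatives, H\"older norms $\|\cdot\|_\alpha$ and displacements refer to this metric. The rescaling does not increase the derivatives of $G$ or $\tau$. The letter $C$ and the symbols $\asymp$ and $O(\cdot)$ involve constants that are independent of $\rho$ and of the function $\psi$ introduced below. We let $\sd$ be the rescaled distance from $s$ to $K^s$, so the original distance is $\rho\,\sd$, and we put
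\[
\theta=\min\{1,\sd\}^\alpha.
\]

{\bf The automorphism $B$.} Let $B_0\in GL(m,\Z)$ be the companion matrix of $x^m-3x+1$. By Rouch\'e's theorem, this polynomial has exactly one root $b_0$ in the closed unit disc, and $0<b_0<\frac12$. The other roots have modulus at most $4^{1/(m-1)}$. Our choice of $m$ gives $b_04^{(k+1)/(m-1)}<1$.

Let $B$ be a power of $B_0$, let $b$ be its contracting eigenvalue, and put
\[
f_0=G\times B,\qquad\gamma=b/a.
\]
Write $|\varphi|_{k+1}(x)=\max_{i\leq k+1}\|D^i\varphi(x)\|$. The chain rule gives
\begin{equation}\label{chain}
|\varphi\circ f_0|_{k+1}(x)\leq\Gamma\,|\varphi|_{k+1}(f_0x),\qquad\Gamma=\Gamma_0\|B\|^{k+1},
\end{equation}
where $\Gamma_0\geq1$ depends only on $G$ and $k$. We take the power so large that the positive exponents of $B$ exceed $\chi$ and
\begin{equation}\label{gap}
\gamma\,\Gamma\,L^{\alpha(k+2)}\leq1/4.
\end{equation}

Let $\partial_z$ be a unit vector in the contracting direction of $B$. Together with $\partial_{t_1},\dots,\partial_{t_4}$ it spans a space $E=\R^4\oplus\R$ of translations of $M$, and
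\[
f_0\big(x+(t,z)\big)=f_0(x)+(at,bz).
\]
All our perturbations move points along $E$. For an $\R^4$-valued function $v$ we write $\partial_v=\sum_iv_i\partial_{t_i}$.

We regard $\tau$, $\sd$ and $\theta$ as functions on $\cR=Q\times Q\times\T^m\subset M$. Subsets of $M$ defined by conditions on them are understood to lie in $\cR$. In particular, we set
\[
Z=\{|\tau|\leq1\},\qquad Z^-=\{-1\leq\tau\leq0\}.
\]

\begin{lemma}\label{local}
Let $x\in\cR$.
\begin{itemize}
\item[(i)] If $\tau(x)<9$, then $f_0x\in\cR$, $\sd(f_0x)\leq a\,\sd(x)$ and $\tau(x)=\max\{\tau(f_0x)-1,-10\}$.
\item[(ii)] If $\tau(x)<10$ and $\rho\,\sd(x)\leq(4L)^{-1}$, then $f_0^{-1}x\in\cR$, $\sd(f_0^{-1}x)\leq L\,\sd(x)$ and $\tau(f_0^{-1}x)=\max\{\tau(x)-1,-10\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $Tu$ is defined and $\tau(Tu)<10$, so \eqref{clock} applies to $Tu$. The bound on $\sd$ follows from $\operatorname{Lip}S_i\leq a$. In case (ii), choose $i$ such that a point of $K^s$ nearest to $s$ lies in $S_iK^s$. Then $S_i^{-1}s$ is within original distance $L\rho\,\sd(x)\leq\frac14$ of $K^s$, so it lies in $Q$. Hence $G^{-1}(u,s)=(T_i^{-1}u,S_i^{-1}s)$.
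\end{proof}

\subsection{Prescribing a derivative on a Cantor set}

Choose smooth functions $\beta_1,\beta_2\geq0$, compactly supported in $(-\frac12,\frac12)$ and $(0,1)$ respectively, such that $\beta=\beta_1+\beta_2$ satisfies $\sum_{j\in\Z}\beta(\cdot+j)=1$. For $w\in\T^m$ let $c(w)=(\cos2\pi w_1,\sin2\pi w_1)$, where $w_1$ is a coordinate with $\partial_zw_1\neq0$. Then $c'=\partial_zc$ never vanishes. Define
\[
v=\sum_{j\in\Z}\gamma^j\big(\beta_1(\tau+j)\,c'(B^jw),\ \beta_2(\tau+j)\,c'(B^jw)\big)\in\R^2\times\R^2.
\]
In each of the two components at most one term is nonzero, so $|v|\asymp1$. Moreover, $v$ has bounded derivatives and does not depend on $s$.

In this subsection we work on $\R^{12}\times\T^m$, in rescaled coordinates. There $\tau$, $\sd$, $\theta$ and $v$ are given by the same formulas. We recall three standard properties of H\"older spaces of non-integer order $\sigma>0$, see \cite{Tr83,Lu95}.
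\begin{itemize}
\item[(H1)] If $\|D^i\varphi_j\|_\infty\leq a^{j(\sigma-i)}$ for all $j\geq0$ and $0\leq i\leq\lceil\sigma\rceil$, then $\|\sum_j\varphi_j\|_\sigma\leq C$.
\item[(H2)] The Littlewood--Paley decomposition $\varphi=\sum_{j\geq0}\varphi_j$ at the scales $a^j$ is linear in $\varphi$. It satisfies $\|\varphi_j\|_\infty\leq C\|\varphi\|_\infty$ and $\|D^i\varphi_j\|_\infty\leq C_ia^{j(\sigma-i)}\|\varphi\|_\sigma$ for all $i$.
\item[(H3)] A linear operator of norm at most $1$ on $C^0$ and on $C^{k+1}$ has norm at most $C$ on $C^\alpha$.
\end{itemize}

The next lemma is in the spirit of Whitney's extension theorem \cite{Wh34}. Its main feature is that $\mathcal I$ gains a full derivative in every direction.

\begin{lemma}\label{Whitney}
There are a function $h_0$ and a linear operator $\mathcal I:C^\alpha\to C^{\alpha+1}$ such that $h_0$ and every $\mathcal I\varphi$ are supported in $\{\sd\leq7\}$, and
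\begin{gather*}
\|h_0\|_{\alpha+1}\leq C,\qquad1+\partial_vh_0\asymp\theta,\\
\|\mathcal I\varphi\|_{\alpha+1}\leq C\|\varphi\|_\alpha,\qquad\|\mathcal I\varphi\|_\infty\leq C\|\varphi\|_\infty,\qquad|\partial_v\mathcal I\varphi-\varphi|\leq C\|\varphi\|_\alpha\,\theta.
\end{gather*}
\end{lemma}

\begin{proof}
For $j\geq0$ let $\mathcal C_j$ be the family of cylinders of $\mathcal C^4$ of generation $j_0+j$. Each $I\in\mathcal C_j$ lies in a ball of radius $2a^j$ around a point $t_I$, and these points are more than $100a^j$ apart. Fix a smooth nonincreasing function $\vartheta$ that equals $1$ on $[0,3]$ and $0$ on $[4,\infty)$. Put
\[
\vartheta_I=\vartheta\big(a^{-j}|t-t_I|\big),\qquad\ell_I=\langle v,t-t_I\rangle/|v|^2.
\]
For fixed $j$ the functions $\vartheta_I$ have disjoint supports. We have $\partial_v\ell_I=1$ and $\ell_I\,\partial_v\vartheta_I\leq0$. Let $\eta_j(s')\in[0,1]$ equal $1$ within distance $a^j$ of $K'$, vanish at distance at least $3a^j$ from $K'$, and satisfy $\|D^i\eta_j\|_\infty\leq C_ia^{-ij}$. With $\kappa_j=(1-a^\alpha)a^{j\alpha}$ and $\varphi_j$ as in (H2), define
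\begin{align*}
h_0&=-\sum_{j\geq0}\kappa_j\,\eta_j\sum_{I\in\mathcal C_j}\vartheta_I\,\ell_I,\\
\mathcal I\varphi&=\sum_{j\geq0}\eta_0\sum_{I\in\mathcal C_j}\vartheta_I\int_0^{\ell_I}\varphi_j(u,t-\sigma v,s',w)\,\rd\sigma.
\end{align*}
The supports are as claimed. On the support of $\vartheta_I$ we have $|\ell_I|\leq Ca^j$, and the derivatives of $\ell_I$ are bounded. So the $i$-th derivatives of the $j$-th terms are at most $C_ia^{j(\alpha+1-i)}$ and $C_ia^{j(\alpha+1-i)}\|\varphi\|_\alpha$ respectively. Now (H1) gives the two bounds in $C^{\alpha+1}$. The $j$-th term of $\mathcal I\varphi$ is also at most $Ca^j\|\varphi\|_\infty$, which gives the uniform bound.

Since $\sum_j\kappa_j=1$, we have
\[
1+\partial_vh_0=\sum_{j\geq0}\kappa_j\Big(1-\eta_j\sum_{I\in\mathcal C_j}(\vartheta_I+\ell_I\partial_v\vartheta_I)\Big).
\]
The $j$-th bracket lies in $[0,C]$. It equals $0$ where $\sd\leq a^j$, and $1$ where $\sd\geq7a^j$. Hence $1+\partial_vh_0\asymp\theta$.

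Finally, $\partial_v$ applied to the integral gives $\varphi_j$. So $\partial_v$ applied to the $j$-th term of $\mathcal I\varphi$ equals $\varphi_j$ where $\sd\leq a^j$, and both functions are $O(a^{j\alpha}\|\varphi\|_\alpha)$ everywhere. Summing over the $j$ with $a^j<\sd$ gives the last inequality.
\end{proof}

\subsection{A family of perturbations}

Our unknown is the slope $\psi$ of the strong stable direction along orbits that leave a neighborhood of $\widehat K$. It ranges over the set
\[
\mathcal K=\big\{\psi:M\to\R^4\ :\ \|\psi\|_\alpha\leq1,\quad\psi=\gamma\,\psi\circ f_0\text{ on }Z^-\big\},
\]
which is nonempty, convex, and compact in the uniform topology. To each $\psi\in\mathcal K$ we attach a diffeomorphism $f$. We first choose a large constant $P$, then a large constant $R$, and then $\rho$.

Lift $\psi$ to $\R^{12}\times\T^m$. The operator $\mathcal E_\psi=P^{-1}(\partial_z+\partial_\psi)$ maps $C^{\alpha+1}$ to $C^\alpha$ with norm $O(P^{-1})$. So for large $P$ the equation
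\begin{equation}\label{h}
h=h_0-\mathcal I\mathcal E_\psi h
\end{equation}
has a unique solution $h\in C^{\alpha+1}$. It is supported in $\{\sd\leq7\}$, and $\|h\|_{\alpha+1}\leq2\|h_0\|_{\alpha+1}$. For large $P$, Lemma \ref{Whitney} also gives
\begin{equation}\label{htheta}
1+\partial_vh+\mathcal E_\psi h=(1+\partial_vh_0)+(\mathcal E_\psi h-\partial_v\mathcal I\mathcal E_\psi h)\asymp\theta.
\end{equation}

Let $S=\{|\tau|\leq1,\ \sd\leq R\}$. For small $\rho$, Lemma \ref{local} shows that
\[
S^-:=f_0^{-3}S\subset\{-4\leq\tau\leq-2\},\qquad S^+:=f_0^2S\subset\{1\leq\tau\leq3,\ \sd\leq R\}.
\]
For a function $\varphi$ on $M$ supported in $S$ and a number $\varkappa>0$, put
\[
\langle\varphi\rangle_\varkappa=\sum_{j=-2}^2\varkappa^{-j}\,\varphi\circ f_0^j.
\]
This function is supported in $\{|\tau|\leq3,\ \sd\leq L^2R\}$. By telescoping,
\begin{equation}\label{equivariant}
\langle\varphi\rangle_\varkappa\circ f_0=\varkappa\langle\varphi\rangle_\varkappa\quad\text{outside }S^-\cup S^+.
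\end{equation}

Let $\vartheta_R(s)\in[0,1]$ equal $1$ for $\sd\leq R/3$, vanish for $\sd\geq R$, and have $i$-th derivatives $O(R^{-i})$. Define $p:M\to\R^4$ and $q:M\to\R$ by
\[
p=-P\,\big\langle\vartheta_R\cdot\big(\beta_1(\tau)c,\ \beta_2(\tau)c\big)\big\rangle_a,\qquad q=P^{-1}\langle\beta(\tau)h\rangle_b,
\]
and put
\[
W(x)=x+(p(x),0),\qquad V(x)=x+(0,q(x)).
\]
We have $\partial_zq=O(1/P)$ and $\partial_tp=O(P/R)$. We fix $P$, and then $R\geq24L^2$, so that both are at most $\frac12$ in norm. Then $V$ and $W$ are local diffeomorphisms homotopic to the identity, hence diffeomorphisms. The derivatives of $V^{\pm1}$ and $W^{\pm1}$ up to order $k+1$ are bounded by $C$. These maps preserve $\cR$ and $\tau$. The map $V$ does not change the $N$-coordinate, and $W$ changes $\sd$ by at most $C$.

Next, define
\[
X=(\operatorname{Id}+\partial_tp)^{-1}(\psi-\partial_zp),\qquad\Theta=1+\partial_zq+\partial_Xq.
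\]
Both functions are bounded in $C^\alpha$. They are chosen so that
\begin{equation}\label{vectors}
DW(X,1)=(\psi,1),\qquad DV(X,1)=(X,\Theta).
\end{equation}
By the next lemma, the vector $(X,\Theta)$ lies in the weak space $\R^4$ exactly at the points of $Z$ with $\sd=0$. These are the points of $Z$ on local unstable manifolds of $\widehat K$.

\begin{lemma}\label{Theta}
For small $\rho$ and every $\psi\in\mathcal K$:
\begin{itemize}
\item[(i)] $X=\gamma X\circ f_0$ and $\Theta=\Theta\circ f_0$ on $Z^-$;
\item[(ii)] $X=\psi$ and $\Theta=1$ on $\{\sd>L^2R\}$;
\item[(iii)] $\Theta\asymp\theta$ on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $Z^-$ we have $p\circ f_0=ap$ and $q\circ f_0=bq$ by \eqref{equivariant}. Hence $\partial_tp=(\partial_tp)\circ f_0$ and $\partial_zp=\gamma(\partial_zp)\circ f_0$, which gives the identity for $X$. In terms of the vector field $Y=\partial_X+\partial_z$, it says that
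\begin{equation}\label{Y}
Df_0\,Y=b\,Y\circ f_0\quad\text{on }Z^-.
\end{equation}
Since $\Theta=1+Yq$, the identity for $\Theta$ follows. Item (ii) holds because $p$ and $q$ vanish on that set.

On $Z\cap\{\sd\leq8\}$ we have $\vartheta_R\circ f_0^j=1$ and $\tau\circ f_0^j=\tau+j$ for $|j|\leq2$. So on $Z\cap\{\sd\leq7\}$ we have $\partial_tp=0$, $\partial_zp=-Pv$ and $X=Pv+\psi$. As $h$ is supported in $\{\sd\leq7\}$, it follows that $P^{-1}Yh=\partial_vh+\mathcal E_\psi h$ on $Z$. Now let $x\in Z$ with $\sd(x)\leq L^2R$. By \eqref{Y} and $Y\tau=0$,
\[
\Theta(x)=\sum_{j=-2}^2\beta(\tau(x)+j)\,\big(1+P^{-1}Yh\big)(f_0^jx),
\]
where only points $f_0^jx\in Z$ contribute. Lemma \ref{local} gives $\theta(f_0^jx)\asymp\theta(x)$. So (iii) follows from \eqref{htheta} and (ii).
\end{proof}

Let $H=W\circ V^{-1}$. By \eqref{equivariant}, $V$ and $W$ commute with $f_0$ outside $S^-\cup S^+$. Since $V$ preserves $S^\pm$, so does $V^{-1}$, and $H$ also commutes with $f_0$ outside $S^-\cup S^+$. As $S^-$ and $S^+$ are disjoint compact sets, we can define
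\begin{equation}\label{f}
f=\begin{cases}f_0&\text{on }M\setminus S^+,\\ H^{-1}\circ f_0\circ H&\text{on }M\setminus S^-.\end{cases}
\end{equation}
This is a local diffeomorphism that differs from $f_0$ by an $E$-valued function. Hence it is a $C^{k+1}$ diffeomorphism. It equals $f_0$ on $\{\tau<1\}$, and in particular near $\widehat K$. For $x\in Z$ and $0\leq j\leq4$, the second line of \eqref{f} gives
\begin{equation}\label{passage}
f^jx=H^{-1}f_0^jHx\in\cR,\qquad\tau(f^jx)=\tau(x)+j.
\end{equation}

We next describe the returns to the perturbed region. For a constant $R'\geq L^2R$, put
\[
\Sigma=\{0\leq\tau<1,\ \sd\leq R'\},
\]
and let $n_\rho$ be the largest integer with $4\rho R'L^{n_\rho}\leq1$. Note that $n_\rho\to\infty$ as $\rho\to0$.

\begin{lemma}\label{returns}
There is $R'$ such that for small $\rho$ and every $\psi\in\mathcal K$:
\begin{itemize}
\item[(i)] if $x\in Z$, $n\geq3$ and $f^nx\in Z$, then $\sd(f^nx)\geq L^{-n}$, and $\sd(f^nx)>R'$ when $n\leq n_\rho$;
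\item[(ii)] $S^+\subset f\Sigma\cup f^2\Sigma\cup f^3\Sigma$;
\item[(iii)] if $x\in\Sigma$ first returns to $\Sigma$ at time $n$, then $n>n_\rho$ and
\[
Df^n(x)|_E=\operatorname{diag}(a^n\operatorname{Id},b^n)\circ DH(x)|_E.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to show that $\rho\,\sd(f^nx)>L^{-n}/4$. Otherwise Lemma \ref{local}(ii) applies $n$ times. The points $f_0^{-j}f^nx$ with $1\leq j\leq n$ then satisfy $\tau\leq\max\{1-j,-10\}\leq0$, so $f=f_0$ at each of them. Hence $x=f_0^{-n}f^nx$ and $\tau(x)\leq-2$, a contradiction.

(ii) Let $x\in S^+$ and $j=\lfloor\tau(x)\rfloor$. By Lemma \ref{local}(ii), the point $x'=H^{-1}f_0^{-j}Hx$ satisfies $0\leq\tau<1$ and $\sd\leq L^3(R+C)+C$. We take $R'$ to be this bound. Then $x'\in\Sigma$, and $f^jx'=x$ by \eqref{passage}.

(iii) The bound $n>n_\rho$ follows from (i) and \eqref{passage}. Since $H$ is the identity on $\{\tau>3\}$, we have $f^4=f_0^4\circ H$ near $x$. By (ii), the points $f^jx$ with $4\leq j<n$ lie outside $S^+$, so $f=f_0$ near them.
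\end{proof}

By (ii) and (iii), an orbit segment of length $n$ visits $S^+$ at most $3(n/n_\rho+2)$ times. This has two consequences. First,
\begin{equation}\label{contraction}
\|Df^n|_E\|\leq Ca^ne^{Cn/n_\rho}.
\end{equation}
On $TM/E$ the map $Df$ acts as the sum of a constant expanding matrix and of $Dg$, and $g$ is a factor of $f$. Hence \emph{$f$ is Anosov for small $\rho$}. Second, \eqref{chain} and (H3) give
\begin{equation}\label{composition}
\|\varphi\circ\hat f^n\|_\alpha\leq C\,\Gamma^ne^{Cn/n_\rho}\|\varphi\|_\alpha,\qquad\text{where }\hat f=V^{-1}\circ f\circ V.
\end{equation}
Note that $\hat f=f_0$ on $Z^-$. Since $V$ preserves $\tau$ and $\sd$, the formula for $\tau$ in \eqref{passage} and Lemma \ref{returns}(i) also hold for $\hat f$.

\subsection{An invariant line field}

We now choose $\psi$ to be the true slope for the map $f$ that it defines. At points of $Z$ with $\sd>0$, let
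\[
\mathbf e=(X/\Theta,\,1)\circ V^{-1}\in E.
\]

\begin{proposition}\label{line}
For small $\rho$ there is $\psi\in\mathcal K$ with the following property. If $x\in\Sigma$, $\sd(x)>0$, and $x$ first returns to $\Sigma$ at time $n$, then
\[
Df^n(x)\,\mathbf e(x)=\frac{b^n}{\Theta(V^{-1}x)}\,\mathbf e(f^nx).
\]
\end{proposition}

\begin{proof}
Let $\Delta=X/\Theta-\psi$ on $Z\cap\{\sd>0\}$, and extend $\beta\Delta=\beta(\tau)\Delta$ by zero outside $Z$. By Lemma \ref{Theta}, $\Delta$ vanishes where $\sd>L^2R$, and $\Delta=\gamma\Delta\circ f_0$ on $Z^-\cap\{\sd>0\}$. We will solve
\begin{equation}\label{fixed}
\psi(y)=\sum_{n\geq3}\gamma^n(\beta\Delta)(\hat f^ny)\quad\text{for all }y\in Z.
\end{equation}

{\bf Step 1: an operator on $\mathcal K$.} Fix $c_0\in(0,1)$ with $\Theta\geq c_0\theta$ on $Z$, and put $\epsilon_n=c_0L^{-\alpha n}$. Choose smooth functions $\omega_n$ on $\R$ with $\omega_n(\sigma)=1/\sigma$ for $\sigma\geq\epsilon_n$ and $\|\omega_n\|_{C^{k+1}}\leq C\epsilon_n^{-(k+2)}$. Put
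\[
\Delta_n=\beta(\tau)\big(\omega_n(\Theta)X-\psi\big)\text{ on }Z,\qquad\Delta_n=0\text{ outside }Z.
\]
By Lemma \ref{Theta}(ii), $\Delta_n$ vanishes near the boundary of $Z$. So $\Delta_n\in C^\alpha(M)$ and $\|\Delta_n\|_\alpha\leq CL^{\alpha(k+2)n}$. Define
\[
\Psi(\psi)=\sum_{n>n_\rho}\gamma^n\,\Delta_n\circ\hat f^n.
\]
For small $\rho$, \eqref{gap} and \eqref{composition} give $\|\Psi(\psi)\|_\alpha\leq C\sum_{n>n_\rho}2^{-n}\leq1$.

Let $y\in Z$ and $n\geq3$. If $\hat f^ny\in Z$, then $\Theta(\hat f^ny)\geq\epsilon_n$ by Lemma \ref{returns}(i). So in all cases $\Delta_n=\beta\Delta$ at $\hat f^ny$. By the same lemma, this value is zero when $n\leq n_\rho$. Hence on $Z$ the function $\Psi(\psi)$ equals the right side of \eqref{fixed}, whose term with $n=3$ vanishes. Since $\hat f=f_0$ on $Z^-$, we get $\Psi(\psi)=\gamma\Psi(\psi)\circ f_0$ there. Thus $\Psi$ maps $\mathcal K$ into itself.

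{\bf Step 2: a fixed point.} Let $\psi_j\to\psi$ uniformly in $\mathcal K$. The corresponding solutions of \eqref{h} are bounded in $C^{\alpha+1}$. Since $\mathcal I$ is continuous for bounded, locally uniform convergence, as its formula shows, each of their local $C^1$ limits solves \eqref{h} for $\psi$. By uniqueness they converge to that solution, locally in $C^1$. So $X$, $\Theta$ and $\hat f$ converge uniformly on $M$, and so does each term of $\Psi(\psi_j)$. The tails of the series are uniformly small. Hence $\Psi$ is continuous, and Schauder's theorem gives $\psi\in\mathcal K$ satisfying \eqref{fixed}.

{\bf Step 3: invariance.} Let $y=V^{-1}x$. Its first return to $\Sigma$ under $\hat f$ is $y'=\hat f^ny$. If $\beta\Delta$ is nonzero at a point, then this point or its image lies in $\Sigma$. Also $\tau\geq1$ at $\hat fy'$ and $\hat f^2y'$. So among the terms of \eqref{fixed} with index at most $n+2$, only those with index $n-1$ or $n$ can be nonzero. By Lemma \ref{local}(ii), $\hat f^{n-1}y=f_0^{-1}y'\in Z^-$. These two terms therefore add up to
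\[
\gamma^n\big(\beta(\tau(y')-1)+\beta(\tau(y'))\big)\Delta(y')=\gamma^n\Delta(y').
\]
The remaining terms add up to $\gamma^n\psi(y')$. Hence $\psi(y)=\gamma^n(X/\Theta)(y')$.

By \eqref{vectors}, $DH(x)\mathbf e(x)=\Theta(y)^{-1}(\psi(y),1)$. Lemma \ref{returns}(iii) now gives
\[
Df^n(x)\mathbf e(x)=\Theta(y)^{-1}\big(a^n\psi(y),b^n\big)=\Theta(y)^{-1}b^n\,\mathbf e(f^nx).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{isolation}}

Take $\rho=a^{j_0}$ small and $\psi$ as in Proposition \ref{line}. Let $\cR^-=\{\tau<0\}$ and
\[
U=\bigcap_{i=0}^{j_0+1}f^i(\operatorname{int}\cR^-).
\]
This is an open set containing $\widehat K$. Let $\mu$ be ergodic with $\mu(\widehat K)=0$ and $\mu(U)\geq\frac12$. We claim that $I=\int_\Sigma\log(1/\theta)\,\rd\mu$ satisfies
\begin{equation}\label{I}
\tfrac12\alpha\chi\leq I\leq\alpha\log L.
\end{equation}

At a return to $\Sigma$ after $n$ steps we have $\log(1/\theta)\leq\alpha n\log L$ by Lemma \ref{returns}(i). Kac's formula gives the upper bound.

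An orbit contained in $\cR^-$ is an orbit of $f_0$ and lies in $\widehat K$. So by ergodicity, almost every orbit visits $\cR^-$ in finite runs. Consider a maximal run of length $n$. It contains at most $\max\{n-j_0-1,0\}$ points of $U$. By Lemma \ref{local}(i), the point that follows the run satisfies $0\leq\tau<1$ and $\rho\,\sd\leq5a^n\leq a^{n-1}$. If $n>j_0+1$, this point lies in $\Sigma$ and has $\log(1/\theta)\geq\alpha\chi(n-j_0-1)$. Birkhoff's theorem gives $I\geq\alpha\chi\mu(U)$, which proves \eqref{I}.

In particular $\mu(\Sigma)>0$, and $\mu(\Sigma)\leq1/n_\rho$ by Lemma \ref{returns}(iii). For almost every $x\in\Sigma$ the vector $\mathbf e(x)$ is defined, and $\|\mathbf e\|\geq1$ stays bounded along a subsequence of the returns of $x$. By Proposition \ref{line}, Birkhoff's theorem and $\Theta\asymp\theta$, the Lyapunov exponent of $\mathbf e(x)$ is
\[
\log b+I+O(1/n_\rho).
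\]
By \eqref{gap} and \eqref{I}, this is less than $-2\chi$ for small $\rho$.

The five exponents of $\mu$ along $E$ add up to
\[
\int\log\big|\det Df|_E\big|\,\rd\mu=-4\chi+\log b+O(1/n_\rho).
\]
So the other four add up to $-4\chi-I+O(1/n_\rho)$. Since $\alpha>8$, \eqref{I} shows that this sum is less than $-8\chi$ for small $\rho$. Hence one of these four is also less than $-2\chi$. By \eqref{contraction}, all five are at most $-0.99\chi$ for small $\rho$. The implied constants do not depend on $\mu$.

The exponents on $TM/E$ are $\chi$, $\pm2\chi$, $\pm3\chi$ and the positive exponents of $B$. This proves Theorem \ref{isolation}, and with it Theorem \ref{isolated}.

\section{Anosov diffeomorphisms without extremal measures}\label{sec:main}

Theorem \ref{isolation} says nothing about measures that spend most of their time far from $\widehat K$. We remove them from the competition by adding many fibers.

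\subsection{Concentration of measures of large dimension}

Let $f$ be a $C^2$ Anosov diffeomorphism of a torus $M$, and let $\eta:M\to[0,1]$ be smooth. Fix $\zeta\in C^\infty(\T^2)$ whose derivative $\zeta'$ along $e$ is not identically zero and satisfies $|\zeta'|\leq\frac12$. Let $A_1$ be a power of $A_0$ with contracting eigenvalue $a_1\leq\frac12$, and put $h_1=-\log a_1$. Define $F_\ell$ on $M\times(\T^2)^\ell$ by
\begin{equation}\label{F}
F_\ell\big(x,(y_i)_{i\leq\ell}\big)=\Big(fx,\ \big(A_1y_i+a_1\eta(x)\zeta(y_i)e\big)_{i\leq\ell}\Big).
\end{equation}
Its derivative is block triangular, with diagonal blocks $Df$, $a_1^{-1}$ and $a_1(1+\eta(x)\zeta'(y_i))$. Hence $F_\ell$ is an Anosov diffeomorphism, as smooth as $f$. We write $\bar\mu$ for the projection of a measure $\mu$ to $M$.

\begin{lemma}\label{penalty}
Every ergodic measure $\mu$ of $F_\ell$ satisfies
\begin{equation}\label{trivial}
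h_\mu(F_\ell)\leq h_{\bar\mu}(f)+\ell h_1,\qquad\dimH\mu\leq\dimH\bar\mu+2\ell.
\end{equation}
Given $\epsilon,D>0$, one can choose $A_1$ so that for all large $\ell$, every ergodic $\mu$ with $\dimH\mu\geq2\ell-D$ satisfies $\int\eta^2\,\rd\bar\mu<\epsilon$.
\end{lemma}

\begin{proof}
Define
\[
\tilde y_i=y_i-\Big(\sum_{n\geq1}a_1^n\,\big(\eta(x)\zeta(y_i)\big)\circ F_\ell^{-n}\Big)e.
\]
Then $\tilde y_i\circ F_\ell=A_1\tilde y_i$, and $\tilde y_i$ is within $2a_1\|\zeta\|_\infty$ of $y_i$. Suppose that two points have the same $x$ and the same $(\tilde y_i)$. Then their fiber coordinates differ by bounded multiples of $e$ at all times. Such differences are expanded by $F_\ell^{-1}$, so the points coincide. Thus $(x,(\tilde y_i))$ embeds $F_\ell$ in $f\times A_1\times\dots\times A_1$. This gives the first inequality in \eqref{trivial}. The second follows from \eqref{product}.

Now fix $A_1$. Consider ergodic measures $\mu=\mu^{(\ell)}$ with $\dimH\mu\geq2\ell-D$, along a sequence $\ell\to\infty$. Their exponents are bounded independently of $\ell$, and in Theorem \ref{LY} we have $\sum_i(1-\delta_i)\leq\dim M+D$. So both $\sum_{\lambda_i>0}\lambda_i$ and $\sum_{\lambda_i<0}|\lambda_i|$ equal $h_\mu(F_\ell)+O(1)$. It follows that
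\begin{equation}\label{nearly}
h_\mu(F_\ell)=\ell h_1+O(1),\qquad\sum_{i=1}^\ell\int\log\big(1+\eta(x)\zeta'(y_i)\big)\,\rd\mu=O(1).
\end{equation}

Let $\pi_\ell$ be the average, over $i\neq j$, of the laws of $(\tilde y_i,\tilde y_j)$. Split the indices into pairs and at most one singleton, and average over all such splittings. Since entropy is subadditive and affine,
\[
h_\mu(F_\ell)\leq h_{\rm top}(f)+\lfloor\ell/2\rfloor\,h_{\pi_\ell}(A_1\times A_1)+h_1.
\]
Hence $h_{\pi_\ell}(A_1\times A_1)\to2h_1$. The entropy of $A_1\times A_1$ is upper semicontinuous, and only Lebesgue measure maximizes it. So $\pi_\ell$ converges to Lebesgue measure on $\T^4$. Expanding the square, we obtain
\[
\int\Big(\frac1\ell\sum_{i=1}^\ell\varphi(\tilde y_i)-\int_{\T^2}\varphi\Big)^2\rd\mu\to0
\]
for every continuous $\varphi$.

We apply this to $\zeta'$, which has mean zero, and to $(\zeta')^2$. We have $\log(1+z)\leq z-z^2/4$ for $|z|\leq\frac12$. Dividing the second relation in \eqref{nearly} by $\ell$ and replacing $y_i$ by $\tilde y_i$, we get
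\[
\frac14\int_{\T^2}(\zeta')^2\cdot\varlimsup_{\ell\to\infty}\int\eta^2\,\rd\bar\mu\leq C_\zeta\,a_1,
\]
where $C_\zeta$ depends only on $\zeta$. It remains to take $a_1$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $k\geq8$. Take $f$, $M=N\times\T^m$ and $U$ from Theorem \ref{isolation}, with $m=2k+4$ or $m=2k+5$ according to the parity of $d$. Let
\[
h_K=4\varsigma\chi+\log2
\]
be the topological entropy of $G|_K$, and let $\epsilon_0=\min\{0.01\chi,\ r_0/10\}$.

Choose smooth functions $\eta_1:N\to[0,\frac12]$ and $\eta_2:\T^m\to[0,\frac12]$ with zero sets $K$ and $\{0\}$, and put $\eta=\eta_1+\eta_2$. If $\int\eta^2\,\rd\bar\mu\to0$ along a sequence of $f$-invariant measures, then all limit measures are carried by $K\times\{0\}$. Since the entropy of $f$ is upper semicontinuous, there is $\epsilon>0$ such that
\begin{equation}\label{concentrated}
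\int\eta^2\,\rd\bar\mu<\epsilon\quad\Longrightarrow\quad\bar\mu(U)\geq\tfrac12\ \text{ and }\ h_{\bar\mu}(f)\leq h_K+\epsilon_0.
\end{equation}
Apply Lemma \ref{penalty} with this $\epsilon$ and with $D=1+h_{\rm top}(f)/r_0$. For large $\ell$ we put
\[
F=F_\ell,\qquad d=12+m+2\ell,\qquad\Xi=\widehat K\times(\T^2)^\ell.
\]
The set $\Xi$ is closed, invariant and nowhere dense. Fix $r\in[r_0,\infty]$.

{\bf Step 1: measures outside $\Xi$.} Let $\mu_*$ be the product of the measure of maximal entropy of $K$, the point mass at $0\in\T^m$, and Lebesgue measure on $(\T^2)^\ell$. It is invariant and ergodic, and
\[
J_r(\mu_*)\geq8\varsigma+2\ell+\frac{h_K+\ell h_1}{r}.
\]
Let $\mu$ be ergodic with $\mu(\Xi)=0$. If $\dimH\mu<2\ell-D$, then \eqref{trivial} and the choice of $D$ give $J_r(\mu)\leq J_r(\mu_*)-1$.

Otherwise \eqref{concentrated} applies to $\bar\mu$, and $\bar\mu(\widehat K)=0$. Write $\bar h=h_{\bar\mu}(f)$. By Theorems \ref{isolation} and \ref{LY}, the numbers $\delta_i$ of $\bar\mu$ satisfy
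\[
\chi\sum_{\lambda_i>0}\delta_i\leq\bar h,\qquad2\chi\sum_{\lambda_i<0}\delta_i\leq\bar h+3\,(2\chi-0.99\chi).
\]
By \eqref{thick} and \eqref{concentrated}, we have $\bar h\leq(4\varsigma+0.02)\chi$ and $\varsigma\geq0.9$. Hence
\[
\dimH\bar\mu\leq\frac{3\bar h}{2\chi}+1.515\leq6\varsigma+1.545\leq8\varsigma-\frac14.
\]
Using \eqref{trivial} again, we obtain
\[
J_r(\mu)\leq J_r(\mu_*)-\frac14+\frac{\epsilon_0}{r}\leq J_r(\mu_*)-\frac1{10}.
\]
This proves (3).

{\bf Step 2: measures on $\Xi$.} On $\Xi$ we have $f=G\times B$ and $\eta=\eta_2$. So $F|_\Xi$ is the direct product of $g|_\Lambda$ and a map $F'$ of $K_1^4\times\T^m\times(\T^2)^\ell$. The map $F'$ is the restriction of a smooth Anosov diffeomorphism, namely the one obtained by \eqref{F} from $A\times A\times A\times A\times B$ and $\eta_2$.

Let $\mu$ be an ergodic measure on $\Xi$, with marginals $\mu'$ on $\Lambda$ and $\mu''$ on the other factor. Both marginals are ergodic. By Theorem \ref{LY}, \eqref{product} and subadditivity of entropy,
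\[
J_r(\mu)\leq J_r(\mu')+J_r(\mu'').
\]
By \eqref{notattained}, there is $n$ with $J_r(\mu_n)>J_r(\mu')$. By Proposition \ref{bad}(b), the product $\mu_n\times\mu''$ has finitely many ergodic components. Its pointwise dimension is $\dimH\mu_n+\dimH\mu''$ almost everywhere, so each component has this Hausdorff dimension. Some component $\tilde\mu$ has entropy at least $h_{\mu_n}(g)+h_{\mu''}(F')$. Therefore
\[
J_r(\tilde\mu)\geq J_r(\mu_n)+J_r(\mu'')>J_r(\mu).
\]

The two steps show that $J_r$ has no maximum on the ergodic measures of $F$, for any $r\in[r_0,\infty]$. For $r=\infty$ this gives (1). For finite $r$, Theorem \ref{DQ} gives (2). The proof of Theorem \ref{main} is complete.

\end{document}
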